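\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Cl{\mathrm{Cl}}
\def\Int{\mathrm{Int}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\SO{S\'anchez-Okunev}
\def\Te{Telg\'arsky}
\def\imp{$\Rightarrow$}

\begin{document}

\title[Completeness properties in precompact groups]
{A short proof that completeness and compactness properties coincide in precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorantes-Aldama and Shakhmatov showed that ten completeness and compactness properties are equivalent for precompact groups. In particular, a weakly pseudocompact precompact group is pseudocompact, as Tkachenko had conjectured. We give a short elementary proof of their theorem. It rests on one observation: the products of members of two $\pi$-bases of a topological group form a base. No factorization theorem, $\R$-factorizability or topological game is needed.

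We also reprove their theorems on metric spaces and on dense subgroups of products of separable metric groups. The same observation shows that every Choquet topological group is strong Choquet, which answers a question of Banakh and Hryniv.
\end{abstract}

\maketitle

{\em Throughout, ``space'' means Tychonoff space, and group topologies are Hausdorff.\/}

We let $\N=\{0,1,\dots\}$ and write $\Cl_X$ and $\Int_X$ for the closure and interior operators of a space $X$. Members of a base are non-empty.

We write $\varrho G$ for the Raikov completion of a group $G$ and use two textbook facts about it \cite[Sections 3.6 and 4.3]{AT}. If $G$ is metrizable, then $\varrho G$ is completely metrizable. If $G$ is a dense subgroup of $K$, then every continuous homomorphism from $G$ to a Raikov complete group extends continuously over $K$.

\section{Introduction}

Oxtoby \cite{O} and Todd \cite{T} found completeness conditions which imply the Baire property and pass to products. S\'anchez-Texis and Okunev \cite{SO} linked conditions of this kind with the following notion from \cite{GG}.

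\begin{definition}
A subset of a space $Y$ is {\em $G_\delta$-dense\/} if its complement contains no non-empty $G_\delta$-set of $Y$. The $G_\delta$-dense subspaces of compact spaces are called {\em weakly pseudocompact\/}.
\end{definition}

The {\em precompact\/} groups are the (dense) subgroups of compact groups. Tkachenko conjectured that such a group is pseudocompact as soon as it is weakly pseudocompact. Dorantes-Aldama and Shakhmatov proved this as part of a list of ten equivalent conditions \cite[Theorem 4.4]{DS}. Our aim is a simple proof of that whole theorem.

The difficulty is to get from a completeness property, which ignores the group structure, to pseudocompactness. In \cite[Sections 6--9]{DS} this is done by a factorization theorem which reflects completeness to separable metric images; see also \cite{DS2}. These images are shown to have dense completely metrizable subspaces, and are then identified as Polish groups. The argument splits into two cases, which rely on $\R$-factorizability and on the countable chain condition, respectively.

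The shortest earlier route known to us goes through a later theorem of Banakh and Hryniv \cite[Theorem~3]{BH}: a Choquet group $G$ is $G_\delta$-dense in $\varrho G$. They do not discuss Tkachenko's conjecture. However, all completeness properties considered here imply the Choquet property, so their theorem and the pseudocompactness criterion of Comfort and Ross \cite{CR} give the difficult step. Banakh and Hryniv argue by contradiction. They construct a $G_\delta$-subgroup $\Gamma$ of $\varrho G$ such that $G\Gamma$ misses a coset $Gp$, and transfer a winning strategy to two Banach--Mazur games in $\varrho G$, with targets $G$ and $Gp$. They make the moves uniformly small and play the two strategies against each other, obtaining two points which agree modulo $\Gamma$.

We share with \cite{BH} the idea of choosing two sequences of sets alternately. It descends from the classical category argument with a set and its translate; see \cite{P}. Our simplification is to keep track of the {\em product\/} of the two current sets. Any prescribed point can be kept inside this product while both factors shrink (Lemma~\ref{step}), and a single induction then exhibits an element $ab$ of $G$ in any given non-empty $G_\delta$-set. The subgroup $\Gamma$, the cosets, the smallness estimates and the games all disappear. The prescribed point may even change from step to step, and this solves Problems 1 and 2 of \cite{BH}. We do not quote the theorems of \cite{BH,CR,DS} in any proof.

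Section \ref{sec:def} recalls the definitions, and Section \ref{sec:results} states the results. The entire proof of the main theorem is in Sections \ref{sec:key} and \ref{sec:precompact}. The later sections are not needed for it: Section \ref{sec:other} recovers the other three theorems of \cite[Section 4]{DS}, Section \ref{sec:games} treats Choquet groups, and Section \ref{sec:questions} records two questions.

\section{Completeness and compactness properties}
\label{sec:def}

The terminology is that of \cite{DS}.

\begin{definition}
Let $X$ be a space.
\begin{itemize}
\item[(i)] A {\em pseudobase\/} of $X$ is a family of sets with non-empty interior which has a member inside each non-empty open set. (A pseudobase of open sets is a {\em $\pi$-base\/}.)
\item[(ii)] Sets $B_n\subseteq X$ form a {\em nested\/} sequence if $\Cl_X(B_{n+1})\subseteq\Int_X(B_n)$ for each $n\in\N$. In this case $\bigcap_n B_n=\bigcap_n\Cl_X(B_n)=\bigcap_n\Int_X(B_n)$.
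\item[(iii)] Pseudobases $\B_n$ form a {\em complete\/} sequence if each nested sequence with $B_n\in\B_n$ for all $n$ has a common point.
\item[(iv)] A family of non-empty sets is {\em countably compact\/} if each decreasing sequence of its members has a common point.
\end{itemize}
\end{definition}

\begin{definition}
A space is {\em Todd complete\/} if it has a complete sequence, {\em strongly Todd complete\/} if it has a constant complete sequence, and {\em Todd countably compact\/} if it has a countably compact pseudobase. In these three terms ``Todd'' is replaced by {\em Oxtoby\/} if the pseudobases consist of open sets, by {\em \SO\/} if they consist of zero-sets, and by {\em \Te\/} if they are bases.
\end{definition}

The implications in Diagram 1 hold by definition. Todd completeness is the weakest of the twelve properties.
\[
\begin{array}{lccccccc}
\text{countably compact:}&\text{\Te}&\to&\text{Oxtoby}&\to&\text{Todd}&\leftarrow&\text{\SO}\\
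&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\text{strongly complete:}&\text{\Te}&\to&\text{Oxtoby}&\to&\text{Todd}&\leftarrow&\text{\SO}\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\text{complete:}&\text{\Te}&\to&\text{Oxtoby}&\to&\text{Todd}&\leftarrow&\text{\SO}
\end{array}
\]
\begin{center}
Diagram 1.
\end{center}

\begin{remark}
\label{cantor}
A complete metric space is \Te\ complete: let $\B_n$ consist of the non-empty open sets of diameter less than $2^{-n}$, and apply Cantor's intersection theorem.
\end{remark}

\begin{definition}
A topological group $G$ is {\em Polish factorizable\/} if each continuous homomorphism from $G$ to a separable metric group $M$ is a composition of continuous homomorphisms $\pi:G\to P$ and $h:P\to M$, where $P$ is a Polish group and $\pi$ is onto.
\end{definition}

\section{Main results}
\label{sec:results}

Items (i)--(x) of the main theorem are exactly those of \cite[Theorem 4.4]{DS}. The proof passes through the two additional items.

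\begin{theorem}
\label{main}
If $G$ is a dense subgroup of a compact group $K$, then the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is pseudocompact;
\item[(ii)] $G$ is weakly pseudocompact;
\item[(iii)] $G$ is \SO\ complete;
\item[(iv)] $G$ is Oxtoby complete;
\item[(v)] $G$ is \Te\ complete;
\item[(vi)] $G$ is strongly \SO\ complete;
\item[(vii)] $G$ is strongly Oxtoby complete;
\item[(viii)] $G$ is strongly \Te\ complete;
\item[(ix)] $G$ is \SO\ countably compact;
\item[(x)] $G$ is Polish factorizable;
\item[(xi)] $G$ is Todd complete;
\item[(xii)] $G$ is $G_\delta$-dense in $K$.
\end{itemize}
\end{theorem}

The central implication does not need compactness. As a statement it also follows from \cite[Theorem 3]{BH}; our contribution is the proof in Section \ref{sec:key}.

\begin{theorem}
\label{key}
A dense Todd complete subgroup $G$ of a topological group $K$ is $G_\delta$-dense in $K$.
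\end{theorem}

The next theorem combines Theorems 4.1 and 4.2 of \cite{DS}.

\begin{theorem}
\label{metric}
For a metric space $X$, each of the nine Oxtoby, Todd and \SO\ properties in Diagram~1 holds if and only if $X$ has a dense zero-dimensional completely metrizable subspace. For a metric group, these properties are also equivalent to \v{C}ech-completeness and to \Te\ completeness.
\end{theorem}

The following is \cite[Theorem 4.6]{DS} with the three Todd properties added, so it also covers \cite[Question~11.9]{DS}.

\begin{theorem}
\label{products}
If $G$ is a dense subgroup of a product $H=\prod_{i\in I}H_i$ of separable metric groups, then each of the nine Oxtoby, Todd and \SO\ properties of $G$ is equivalent to each of the following:
\begin{itemize}
\item[(i)] $G$ is \Te\ complete;
\item[(ii)] $G$ is Polish factorizable;
\item[(iii)] every $H_i$ is \v{C}ech-complete and $G$ is $G_\delta$-dense in $H$.
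\end{itemize}
\end{theorem}

Our last result appears to be new. The cases $K=\varrho G$ and $K=G$ give positive answers to Problems 1 and~2 of \cite{BH}, respectively. The games involved are recalled in Section \ref{sec:games}.

\begin{theorem}
\label{choquet}
A topological group $K$ with a dense Choquet subgroup $G$ is strong Choquet.
\end{theorem}

\section{Multiplying two pseudobases: Proof of Theorem \ref{key}}
\label{sec:key}

Let $G$ be a dense subgroup of a topological group $K$. A bar denotes closure in $K$. For $A\subseteq G$ consider the open subset $A^*=K\setminus\overline{G\setminus A}$ of $K$. Since $G$ is dense,
\begin{equation}
\label{star}
A^*\cap G=\Int_G(A)\quad\text{and}\quad A^*\subseteq\overline{A}.
\end{equation}
In particular, $A^*\neq\emptyset$ for each member $A$ of a pseudobase of $G$. By regularity, every non-empty open subset of $K$ contains $\overline A$ for some member $A$ of that pseudobase.

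\begin{lemma}
\label{step}
Let $\A$ and $\B$ be pseudobases of $G$, let $U,V,O$ be open in $K$, and let $p\in UV\cap O$. Then there are $A\in\A$ and $B\in\B$ such that
\[
\overline A\subseteq U,\qquad \overline B\subseteq V,\qquad
p\in A^*B^*\subseteq\overline A\cdot\overline B\subseteq O.
\]
\end{lemma}

\begin{proof}
Write $p=uv$ with $u\in U$ and $v\in V$. Shrinking $U$ and $V$ around $u$ and $v$, we may assume that $UV\subseteq O$. The open set $U\cap pV^{-1}$ contains $u$, so there is $A\in\A$ with $\overline A\subseteq U\cap pV^{-1}$. Then $(A^*)^{-1}p$ is a non-empty open subset of $V$, so there is $B\in\B$ with $\overline B\subseteq (A^*)^{-1}p$. From $\emptyset\ne B^*\subseteq(A^*)^{-1}p$ we get $p\in A^*B^*$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{key}}]
Let $\{\B_n:n\in\N\}$ be a complete sequence in $G$, and let $p\in\bigcap_n O_n$ with all $O_n$ open in $K$. Put $A_{-1}=B_{-1}=G$, so that $p\in A_{-1}^*B_{-1}^*=K$. For $n=0,1,\dots$, Lemma \ref{step} gives $A_n,B_n\in\B_n$ with
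\[
\overline{A_n}\subseteq A_{n-1}^*,\qquad
\overline{B_n}\subseteq B_{n-1}^*,\qquad
p\in A_n^*B_n^*,\qquad A_nB_n\subseteq O_n.
\]
Both sequences are nested in $G$ by \eqref{star}. Hence there are $a\in\bigcap_nA_n$ and $b\in\bigcap_nB_n$, and then $ab\in G\cap\bigcap_nO_n$.
\end{proof}

\begin{corollary}
\label{raikov}
Every Todd complete metric group $G$, and in particular every Polish group, is Raikov complete.
\end{corollary}

\begin{proof}
Points of the metrizable group $\varrho G$ are $G_\delta$-sets, so they belong to $G$ by Theorem \ref{key}.
\end{proof}

\section{Precompact groups: Proof of Theorem \ref{main}}
\label{sec:precompact}

The following lemma is needed only for item (x).

\begin{lemma}
\label{polish}
Let $G$ be a dense Polish factorizable subgroup of a topological group $K$. Then $\varphi(G)=\varphi(K)$ for every continuous homomorphism $\varphi$ from $K$ to a separable metric group.
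\end{lemma}

\begin{proof}
Factor $\varphi|_G=h\circ\pi$ with $\pi$ mapping $G$ onto a Polish group $P$. By Corollary \ref{raikov}, $\pi$ has a continuous extension $\tilde\pi:K\to P$. By density $\varphi=h\circ\tilde\pi$, so $\varphi(K)=h(P)=\varphi(G)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Diagram 1 gives the implications
\begin{center}
(viii)\imp(v)\imp(iv)\imp(xi),\qquad (viii)\imp(vii)\imp(iv),\qquad (ix)\imp(vi)\imp(iii)\imp(xi),
\end{center}
and Theorem \ref{key} gives (xi)\imp(xii). Since $K$ is compact, (xii)\imp(ii). The five implications below close all cycles. They are known: the first is from \cite{CR}, the second is essentially from \cite{SO}, and the others are in \cite{DS}. We prove each directly.

\smallskip
(xii)\imp(i) Suppose that $f:G\to\R$ is continuous and unbounded. Choose points $x_n\in G$ and open neighbourhoods $W_n$ of the identity of $K$ with $|f|>n$ on $G\cap x_nW_n$. Let $p\in K$ be a cluster point of the sequence $(x_n)$. By (xii), $pw\in G$ for some $w\in\bigcap_nW_n$. Now $pw$ is a cluster point of the sequence $(x_nw)$. So each open neighbourhood of $pw$ in $K$ meets $x_nW_n$, and hence meets $G\cap x_nW_n$, for infinitely many $n$. This contradicts the continuity of $f$ at $pw$.

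\smallskip
(ii)\imp(ix) Let $G$ be $G_\delta$-dense in a compact space $Y$. The sets $Z\cap G$, where $Z$ is a zero-set of $Y$ with non-empty interior, form a pseudobase of zero-sets of $G$. If such sets $Z_n\cap G$ decrease, then the $Z_n$ have the finite intersection property. So $\bigcap_nZ_n$ is a non-empty $G_\delta$-set of $Y$, and it meets $G$.

\smallskip
(i)\imp(viii) Take the base of all non-empty open sets. In a pseudocompact space, the closures of a decreasing sequence of such sets have a common point \cite[Theorem 3.10.23]{En}. If the sequence is nested, this point lies in the sets themselves.

\smallskip
(i)\imp(x) The image of $G$ under a continuous homomorphism to a metric group is pseudocompact and metrizable, hence compact. Take this image as $P$ and the inclusion as $h$.

\smallskip
(x)\imp(xii) Let $Q$ be a $G_\delta$-set of $K$ and let $p\in Q$. Choose a continuous $u:K\to\R$ with $p\in u^{-1}(0)\subseteq Q$. By compactness,
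\[
d(x,y)=\max_{s,t\in K}|u(sxt)-u(syt)|
\]
is a continuous two-sided invariant pseudometric on $K$. Identifying points at distance zero therefore defines a continuous homomorphism of $K$ onto a compact metric group. By Lemma \ref{polish}, $d(g,p)=0$ for some $g\in G$. Then $u(g)=u(p)=0$, so $g\in Q$.
\end{proof}

\begin{remark}
Tkachenko's conjecture is the implication (ii)\imp(i). Its proof consists of Lemma \ref{step}, the induction after it, and the paragraphs (ii)\imp(ix) and (xii)\imp(i), none of which quotes an outside result.
\end{remark}

\section{Metric spaces and products: Proofs of Theorems \ref{metric} and \ref{products}}
\label{sec:other}

For metric spaces without a group structure we use the same tree of disjoint sets as \cite{AL} and \cite{DS}, and only the verification is shorter. The use of boxes in the second proof also follows \cite{O} and \cite{DS}. Recall that a metric space is \v{C}ech-complete exactly when it is completely metrizable \cite[Theorem 4.3.26]{En}.

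\begin{proof}[{\bf Proof of Theorem \ref{metric}}]
Suppose that a dense subspace $Z$ of $X$ has a compatible complete metric. Let $\B_n$ consist of the non-empty open subsets of $X$ whose traces on $Z$ have diameter less than $2^{-n}$ in this metric. Cantor's theorem in $Z$ shows that this sequence is complete, so $X$ is Todd complete.

Conversely, let $\{\B_n:n\in\N\}$ be a complete sequence in $X$. Put $\A_{-1}=\{X\}$. Consider the members of $\B_n$ of diameter less than $2^{-n}$ whose closure lies in the interior of a member of $\A_{n-1}$. Let $\A_n$ be a maximal family of such sets with pairwise disjoint interiors. By maximality and induction, these interiors have dense union. Thus the families $\A_n$ are the levels of a tree in which each node has a successor, and two nodes whose interiors meet are comparable. Every branch is a nested sequence, so its intersection is a single point, which lies in the interior of each of its nodes.

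Let $Z$ be the set of these points. It meets every node, so it is dense in $X$. The branches form a closed subspace of the product of the discrete spaces $\A_n$. The natural bijection from this subspace to $Z$ takes the set of branches through a node $A$ onto $Z\cap\Int_X(A)$. So it takes a base to a base and is a homeomorphism. Hence $Z$ is zero-dimensional and completely metrizable.

As $A$ runs through the nodes, the open sets $\Int_X(A)$ form a pseudobase of $X$, and so do the zero-sets $\Cl_X(\Int_X(A))$. For a decreasing sequence in either family, the interiors of the corresponding nodes meet pairwise. These nodes therefore lie on one branch, whose point belongs to all terms of the sequence. So $X$ is Oxtoby and \SO\ countably compact, and Diagram 1 completes the proof of the first assertion.

A Todd complete metric group $X$ equals $\varrho X$ by Corollary \ref{raikov}, so it is completely metrizable. The second assertion now follows from Remark \ref{cantor} and Diagram 1.
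\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{products}}]
The group $G$ is dense in $K=\prod_{i\in I}\varrho H_i$. Let $\pi_J:K\to K_J=\prod_{i\in J}\varrho H_i$ be the projections. As the factors are metrizable, $G$ is $G_\delta$-dense in $K$ if and only if
\begin{equation}
\label{faces}
\pi_J(G)=K_J\quad\text{for every countable }J\subseteq I.
\end{equation}
Condition \eqref{faces} forces $H=K$, and so does (iii), by Corollary \ref{raikov}. Hence \eqref{faces} is equivalent to (iii). It follows from Todd completeness by Theorem \ref{key}, and from (ii) by Lemma \ref{polish}. Now assume \eqref{faces}. By Diagram 1, it remains to derive (i), (ii), and Oxtoby and \SO\ countable compactness.

Let $f$ be a continuous homomorphism from $G$ to a metric group with a base $\{W_n:n\in\N\}$ at the identity. Each $f^{-1}(W_n)$ contains the trace on $G$ of a neighbourhood of the identity which depends on finitely many coordinates. Let $J$ be the countable set of all these coordinates. Then $f$ is trivial on $G\cap\ker\pi_J$, so $f=h\circ\pi_J|_G$ for a homomorphism $h$ on the Polish group $K_J=\pi_J(G)$. By the choice of $J$, the map $h$ is continuous at the identity. This proves (ii).

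By a {\em box\/} we mean a non-empty set $\prod_iB_i$ whose {\em sides\/} $B_i\subseteq H_i$ equal $H_i$ for all but finitely many $i$. Condition \eqref{faces} has two immediate consequences:
\begin{itemize}
\item[(a)] if $B,B'$ are boxes and $B\cap G\subseteq B'$, then $B_i\subseteq B_i'$ for all $i$;
\item[(b)] countably many boxes with a common point have a common point in $G$.
\end{itemize}
By Theorem \ref{metric}, each $H_i$ has a countably compact pseudobase of open sets (respectively, of zero-sets), to which we may add $H_i$. The traces on $G$ of the boxes with sides in these families form a pseudobase of the same kind. It is countably compact by (a) and (b).

Finally, fix a complete metric on each $H_i$. Let $\B_n$ be the base of $G$ formed by the traces of the open boxes all of whose proper sides have diameter less than $2^{-n}$. For an open box $B$, the set $\Cl_G(B\cap G)$ is the trace of the box $\Cl_H(B)$. So by (a), a nested sequence chosen from the $\B_n$ comes from boxes whose sides are nested in each coordinate $i$. Either all these sides equal $H_i$, or their diameters tend to zero. In both cases they have a common point, and (b) gives (i).
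\end{proof}

\section{Choquet groups: Proof of Theorem \ref{choquet}}
\label{sec:games}

In the {\em Choquet game\/} on a space, players E and N take turns, E first, in choosing the terms of a decreasing sequence of non-empty open sets. Player N wins if the sets have a common point. In the {\em strong Choquet game\/}, E also marks a point in each of his sets, and the reply of N must contain it. A space is {\em (strong) Choquet\/} if N has a winning strategy in the corresponding game.

\begin{proof}[{\bf Proof of Theorem \ref{choquet}}]
Fix a winning strategy $\sigma$ for N in the Choquet game on $G$. To play the strong game on $K$, she runs two auxiliary plays on $G$ according to $\sigma$. Let $A_{n-1}$ and $B_{n-1}$ be her latest moves there, with $A_{-1}=B_{-1}=G$. Suppose that E chooses an open set $O_n\subseteq A_{n-1}^*B_{n-1}^*$ and a point $p_n\in O_n$.

The replies of $\sigma$ to all possible next moves in the first play, together with the open subsets of $G$ not contained in $A_{n-1}$, form a pseudobase $\A$ of $G$. Define $\B$ in the same way from the second play. Lemma \ref{step}, applied to $A_{n-1}^*$, $B_{n-1}^*$, $O_n$ and $p_n$, gives $A_n\in\A$ and $B_n\in\B$. By \eqref{star}, $A_n\subseteq A_{n-1}$ and $B_n\subseteq B_{n-1}$, so these sets are replies of $\sigma$ and extend the two plays. Player N answers with the open set $A_n^*B_n^*$, which contains $p_n$ and lies in $O_n$.

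Since $\sigma$ is winning, there are $a\in\bigcap_nA_n$ and $b\in\bigcap_nB_n$. Then $ab\in\bigcap_nO_n$, so N wins.
\end{proof}

\section{Open questions}
\label{sec:questions}

Lemma \ref{step} turns a sequence of pseudobases of a group into a sequence of bases. However, a nested sequence of products need not have nested factors, and we do not know whether Theorem \ref{choquet} has the following analogue.

\begin{question}
Is every Todd complete topological group \Te\ complete?
\end{question}

Our method also leaves open the following case of \cite[Question 11.4]{DS}. A positive answer would make all twelve properties in Diagram 1 equivalent for precompact groups.

\begin{question}
Does every pseudocompact group have a countably compact base?
\end{question}

\end{document}
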